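\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\newcommand{\M}{\mathbb{M}}
\newcommand{\barM}{\overline{M}_1}
\newcommand{\CalG}{\mathcal{G}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\arity}{\mathsf{ar}}
\DeclareMathOperator{\Ker}{\mathsf{ker}}

\title{Behavioural Equivalence Games via Gluing of Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Graded semantics} treats process equivalences uniformly by
presenting each of them as an algebraic theory whose operations carry a
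depth. Ford, Beohar, K\"onig, Milius, and Schr\"oder have shown that for
theories of depth~1, subject to a condition on monomorphisms, the
equivalence is characterized by a generic Spoiler-Duplicator game. We
give a short proof of this theorem, in full generality, from the
definitions and elementary universal algebra. The structure theory of
depth-1 graded monads and canonical algebras behind the original proof is
replaced by the observation that two models can be \emph{glued} along a
common level. Soundness and completeness then follow from a single
calculation. We also treat the infinite game, and show by a three-state
example that the condition on monomorphisms cannot be dropped.
\end{abstract}

\section{Introduction}

Processes can be compared in many ways, of which bisimilarity, mutual
similarity, and trace equivalence are the best known~\cite{Glabbeek90}.
\emph{Graded semantics}~\cite{MPS15,DMS19} puts such equivalences on a
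common footing. A system is a coalgebra~\cite{Rutten00}, its $n$-step
behaviours are terms of depth~$n$, and an equational theory, or
equivalently a \emph{graded monad}, says which behaviours count as equal.

Ford et al.~\cite{FBKMS22} attach a game to every such theory of depth~1.
Duplicator defends an equation by unfolding both sides one step and naming
assumptions from which the unfolded equation follows. Spoiler then selects
the assumption that she must defend next. The main theorem
of~\cite{FBKMS22} says that $n$ rounds of this game characterize equality
of $n$-step behaviours, provided that a functor~$\barM$ associated with the
theory preserves monomorphisms.

The original proof draws on a chain of structural results. Depth-1 graded
monads are characterized by coequalizers~\cite{MPS15}, and so are
canonical algebras~\cite{DMS19}. Together, these results identify
$\barM M_nY$ with $M_{n+1}Y$, where $M_nY$ is the algebra of depth-$n$
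terms over~$Y$. A further lemma computes the action of~$\barM$ on Kleisli
extensions under this identification. Two diagram chases then give
soundness and completeness.

We show that this chain can be bypassed. A model of a graded theory is a
sequence of sets, its \emph{levels}, and in a depth-1 theory no operation
or axiom involves more than two adjacent levels. Models that share a level
can therefore be glued. In particular, a two-level countermodel can be
placed on top of the term model, where it refutes an equation between
behaviours. This yields an interpolation lemma that mentions neither games
nor coalgebras. The theorem follows by letting Duplicator play her entire
winning region, which settles both implications at once.

\paragraph{Related Work.}
The game, Theorem~\ref{thm:main}, and Theorem~\ref{thm:inf} are due to Ford
et al.~\cite[Thms.~6.6 and~7.5]{FBKMS22}, whose proof is the closest to
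ours; Remark~\ref{rem:compare} says what we retain from it. Forster,
Schr\"oder, and Wild~\cite{FSW24} extend the game to preorders, metrics,
and other conformances. They adopt the coequalizer property as the
definition of depth~1 and again identify $\barM M_nY$ with $M_{n+1}Y$.
Schulze, Schr\"oder, and Cengiz~\cite{SSC26} transfer the game to nominal
sets, after showing that their depth-1 theories satisfy this categorical
definition. We know of no earlier proof that does without the coequalizer
property.

Gluing is the easy half of an idea of Milius, Pattinson, and
Schr\"oder~\cite{MPS15}, who describe the algebras of a depth-1 graded monad
as compatible chains of two-level algebras. Playing the whole winning
region is a standard device for fixpoint games (see~\cite{BKMP19} for such
games). Comparing a sequence of refined relations with the kernels of
behaviour maps is familiar from the branching-time
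case~\cite[Sec.~5]{Staton11}. For the infinite game we use the
precongruence argument of Aczel and Mendler~\cite{AM89}.

\paragraph{Organization.}
Sections~\ref{sec:prelims} and~\ref{sec:algebras} fix the definitions.
Section~\ref{sec:games} states the interpolation lemma and the main
theorem, Section~\ref{sec:inf} deals with the infinite game, and
Section~\ref{sec:case} gives the counterexample. Proofs are collected in
the appendix; the whole proof of the main theorem is
Appendix~\ref{app:main}.

\section{Preliminaries}\label{sec:prelims}

Our notation follows~\cite{FBKMS22}. Composition is written with a dot,
$1=\{\star\}$ is a singleton, and $!$ is the unique map into it. The
\emph{kernel} of a map~$f$ is $\Ker f=\{(x,y)\mid f(x)=f(y)\}$.

\paragraph{Coalgebra.}
For an endofunctor~$G$, a \emph{$G$-coalgebra} is a morphism
$\gamma\colon X\to GX$. A \emph{coalgebra morphism} from $(X,\gamma)$ to
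$(Y,\delta)$ is a morphism $h\colon X\to Y$ with
$\delta\cdot h=Gh\cdot\gamma$.

\paragraph{Graded theories.}
A \emph{depth-1 theory} has operations~$f$, each with an arity $\arity(f)$
and a depth $d(f)\in\{0,1\}$, and axioms, which are equations between two
terms of depth~$0$ or two terms of depth~$1$. Here, variables have
depth~$0$, and $f((t_i)_i)$ has depth $k+d(f)$ if all~$t_i$ have
depth~$k$. Closed terms have more than one depth; we treat depths as
sorts, so every term and equation is read at a specified depth.
\emph{Derivable equality} is the least congruence on terms that contains
all instances $u\tau=v\tau$ of axioms $u=v$, where~$\tau$ replaces the
variables by terms of one common depth.

Let $M_nX$ consist of the classes $[u]$ of depth-$n$ terms over~$X$ modulo
derivable equality. We allow infinite arities and a proper class of
operations, as long as each $M_nX$ is a set. The functors~$M_n$, the
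insertion of variables $\eta_X\colon X\to M_0X$, and the flattening maps
$\mu^{m,n}_X\colon M_mM_nX\to M_{m+n}X$ form a graded
monad~\cite{Smirnov08,MPS15}. By definition, a graded monad is
\emph{depth-1} if, up to isomorphism, it arises in this way. We fix a
depth-1 theory and its graded monad~$\M$.

For $g\colon X\to M_nY$, the \emph{Kleisli extension}
$g^*_m=\mu^{m,n}_Y\cdot M_mg\colon M_mX\to M_{m+n}Y$ is substitution: if
the term $\tau(x)$ represents $g(x)$ for each~$x$, then
$g^*_m[u]=[u\tau]$. Since substitution is associative, we have
\begin{equation}\label{eq:assoc}
  g^*_1\cdot f^*_0=(g^*_1\cdot f)^*_0
  \qquad\text{for } f\colon X'\to M_1X.
\end{equation}

\paragraph{Graded semantics.}
A \emph{depth-1 graded semantics} $(\alpha,\M)$ for a set functor~$G$ adds
to~$\M$ a natural transformation $\alpha\colon G\to M_1$. The
\emph{$n$-step behaviour maps} $\gamma^{(n)}\colon X\to M_n1$ of a
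$G$-coalgebra $(X,\gamma)$ are
\[
  \gamma^{(0)}=M_0!\cdot\eta_X,
  \qquad
  \gamma^{(n+1)}=(\gamma^{(n)})^*_1\cdot\alpha_X\cdot\gamma .
\]
Two states are \emph{$(\alpha,\M)$-behaviourally equivalent} if every
$\gamma^{(n)}$ identifies them.

\section{Graded Algebras and Pre-Determinization}\label{sec:algebras}

We work with graded algebras in their concrete form, as many-sorted
algebras.

\begin{defn}
A \emph{model of height~$N$} consists of sets $A_0,\dots,A_N$, its
\emph{levels}, and of maps $A_k^{\arity(f)}\to A_{k+d(f)}$ for all
operations~$f$ and all~$k$ with $k+d(f)\le N$. A \emph{valuation}
$X\to A_k$ then gives each depth-$m$ term over~$X$ a value in $A_{k+m}$,
whenever $k+m\le N$. We require that the axioms hold under all such
valuations. A \emph{homomorphism} is a family of maps, one for each level,
that commutes with the operations. Models of height~$0$ and~$1$ are called
\emph{$M_0$-algebras} and \emph{$M_1$-algebras}, respectively.
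\end{defn}

\noindent
Each level of a model is an $M_0$-algebra, and any two adjacent levels
form an $M_1$-algebra. We use the following textbook facts of universal
algebra.
\begin{enumerate}
\item[(U1)] Derivable equations hold in all models.
\item[(U2)] The \emph{term model} $(M_0Y,\dots,M_NY)$ is free on~$Y$. In
  it, a depth-$m$ term~$u$ has the value $g^*_m[u]$ under
  $g\colon X\to M_nY$.
\item[(U3)] Homomorphisms commute with evaluation of terms. So they
  preserve the truth of an equation under a valuation, and injective ones
  also reflect it.
\item[(U4)] A homomorphism factors through the quotient by the congruence
  generated by a relation~$Z$ iff its kernel contains~$Z$. The factor is
  injective if the kernel equals~$Z$. The monomorphisms of $M_0$-algebras
  are the injective homomorphisms.
\end{enumerate}

\begin{rem}
In~\cite{MPS15,FBKMS22}, an $M_N$-algebra is written in Eilenberg-Moore
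style, as a family of maps $a^{m,k}\colon M_mA_k\to A_{m+k}$ ($m+k\le N$)
with $a^{0,k}\cdot\eta=\id$ and
$a^{l+m,k}\cdot\mu^{l,m}=a^{l,m+k}\cdot M_la^{m,k}$. As for ordinary monads,
this is a change of notation. Given a model, let $a^{m,k}$ evaluate terms;
this is well defined by~(U1), and the laws say that evaluation respects
variables and substitution. Given the maps~$a^{m,k}$, interpret~$f$ by
$(x_i)_i\mapsto a^{d(f),k}[f((x_i)_i)]$. By the two laws and induction on
terms, $u$ then has the value $a^{m,k}(M_mg[u])$ under~$g$. This depends
only on~$[u]$, so the axioms hold. The same formula shows that the two
translations are mutually inverse and respect homomorphisms.
\end{rem}

\begin{defn}\label{def:barM}
For an $M_0$-algebra~$B$, let $EB=(B,\barM B)$ be the $M_1$-algebra that is
\emph{free over~$B$}: for every $M_1$-algebra~$A$, each homomorphism
$B\to A_0$ extends uniquely to a homomorphism $EB\to A$. For
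$h\colon B\to C$, we write $Eh=(h,\barM h)\colon EB\to EC$ for the
extension. This defines an endofunctor~$\barM$ on $M_0$-algebras.
\end{defn}

\noindent
Concretely, the $M_0$-algebra $\barM B$ has a generator $f((b_i)_i)$ for
each depth-1 operation~$f$ and all $b_i\in B$, and its relations are the
instances of the depth-1 axioms under valuations in~$B$. We only use the
universal property. By~(U2), $M_0X$ and $(M_0X,M_1X)$ are both free
on~$X$, so the latter is free over the former; that is,
$EM_0X=(M_0X,M_1X)$.

\begin{defn}
The \emph{pre-determinization} of a $G$-coalgebra $(X,\gamma)$ is the
$\barM$-coalgebra
\[
  \gamma^\#=(\alpha_X\cdot\gamma)^*_0\colon M_0X\to M_1X=\barM M_0X .
\]
\end{defn}

\section{Behavioural Equivalence Games}\label{sec:games}

We think of the states of $(X,\gamma)$ as variables, and of a relation
on~$M_0X$ as a set of assumed equations between depth-0 terms.

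\begin{notn}
For $Z\subseteq M_0X\times M_0X$, let $c_Z\colon M_0X\to C_Z$ be the
quotient by the congruence generated by~$Z$, and put
\[
  \overline Z=\barM c_Z\cdot\gamma^\#\colon M_0X\to\barM C_Z .
\]
We call~$Z$ \emph{admissible} at $(s,t)$ if $(s,t)\in\Ker\overline Z$.
\end{notn}

\begin{defn}[\cite{FBKMS22}]
The game $\CalG_n(\gamma)$ lasts $n$ rounds, and its configurations are the
pairs in $M_0X\times M_0X$. In a round that starts at $(s,t)$,
Duplicator~(D) names a relation~$Z$ admissible at $(s,t)$, and Spoiler~(S)
selects the next configuration from~$Z$. A player without a legal move
loses. If all rounds are completed, then~D wins exactly when the last
configuration lies in $\Ker M_0!$.
\end{defn}

\noindent
Correctness of the game rests on a property of the theory alone. Suppose
that a depth-1 equation becomes derivable once terms of depth~$n$ are
substituted for its variables. Then it already follows from those depth-0
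equations, in the same variables, that become derivable under the same
substitution. In terms of kernels:

\begin{lem}[Interpolation]\label{lem:interpol}
Suppose that $\barM$ preserves monomorphisms. Let $g\colon X\to M_nY$ be a
map, and put $Z=\Ker g^*_0$. Then $\Ker\barM c_Z=\Ker g^*_1$.
\end{lem}

\noindent
Applying the lemma to $g=\gamma^{(n)}$ accounts for one round of the game,
and induction gives the main theorem.

\begin{thm}\label{thm:main}
Let $(X,\gamma)$ be a $G$-coalgebra and $(\alpha,\M)$ a depth-1 graded
semantics for~$G$. If $\barM$ preserves monomorphisms, then for every
$n\in\omega$ and all $s,t\in M_0X$,
\[
  \text{D wins $\CalG_n(\gamma)$ from $(s,t)$}
  \quad\iff\quad
  (\gamma^{(n)})^*_0(s)=(\gamma^{(n)})^*_0(t).
\]
\end{thm}

\noindent
Since $(\gamma^{(n)})^*_0\cdot\eta_X=\gamma^{(n)}$, we obtain:

\begin{cor}\label{cor:main}
Under the same hypotheses, $(\alpha,\M)$-behavioural equivalence of
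states~$x,y$ amounts to D winning every game $\CalG_n(\gamma)$ from
$(\eta(x),\eta(y))$.
\end{cor}

\begin{rem}\label{rem:compare}
From the proof in~\cite{FBKMS22} we keep the induction on~$n$,
Duplicator's strategy of playing kernels, and the application of the
hypothesis on~$\barM$ to the embedding of~$C_Z$ into~$M_n1$. The following
ingredients of that proof are no longer needed:
\begin{enumerate}
\item[(1)] the coequalizer characterization of depth-1 graded monads
  (Lemma~2.11 there, quoted from~\cite{MPS15});
\item[(2)] the coequalizer characterization of canonical algebras
  (Lemma~4.7 there, quoted from~\cite{DMS19});
\item[(3)] the identification of $\barM M_nY$ with $M_{n+1}Y$ for $n>0$;
\item[(4)] the formula $\barM(g^*_0)=g^*_1$ (Lemma~A.1 there);
\item[(5)] separate inductive steps for soundness and completeness.
\end{enumerate}
The work of (1)--(4) is done by the gluing paragraph in the proof of
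Lemma~\ref{lem:interpol}. Item~(5) disappears because enlarging a move
keeps it admissible.
\end{rem}

\section{Infinite-Depth Behavioural Equivalence}\label{sec:inf}

The game $\CalG_\infty(\gamma)$ has the same moves as $\CalG_n(\gamma)$ but
no last round, and~D wins all infinite plays. Call $s,t\in M_0X$
\emph{behaviourally equivalent} in the pre-determinization if some
morphism of $\barM$-coalgebras with domain $(M_0X,\gamma^\#)$ identifies
them. (Asking instead for two parallel morphisms with $f(s)=g(t)$ gives
the same notion: compose them with their coequalizer, which exists because
colimits of $\barM$-coalgebras are formed in $M_0$-algebras.) The
characterization of this equivalence needs no interpolation.

\begin{thm}\label{thm:inf}
If $\barM$ preserves monomorphisms, then the winning region of~D in
$\CalG_\infty(\gamma)$ is behavioural equivalence in the
pre-determinization of $(X,\gamma)$.
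\end{thm}

\noindent
Our proof of completeness is that of~\cite{FBKMS22} in condensed form. For
soundness we again let~D play her whole winning region, which removes the
need to show first that this region is a congruence.

\section{A Case Study}\label{sec:case}

Ford et al.\ motivate their hypothesis on~$\barM$ by pointing out that a
given system need not realize all behaviours~\cite[Rem.~6.8]{FBKMS22}. The
following example shows that this can indeed make the game incomplete.

\begin{expl}\label{ex:counter}
Take a binary operation~$\circ$ of depth~0, a binary operation~$a$ of
depth~1, and constants $b,b'$ of depth~1, subject to
\[
  v\circ v=v,\qquad a(v,v\circ w)=b .
\]
Let $G=M_1$ and $\alpha=\id$, and consider the coalgebra on
$X=\{x,y,z\}$ given by
\[
  \gamma(x)=a(y,z),\qquad \gamma(y)=b,\qquad \gamma(z)=b\circ b' .
\]
Then $x$ and~$y$ are $(\alpha,\M)$-behaviourally equivalent, but~S wins
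$\CalG_2(\gamma)$ from $(\eta(x),\eta(y))$. Informally, the equivalence
uses the second axiom with $w=b'$, and~D has no depth-0 term over~$X$ with
that behaviour. Hence Theorem~\ref{thm:main} and Corollary~\ref{cor:main}
fail without the hypothesis on~$\barM$.
\end{expl}

\section{Conclusions and Future Work}

We have derived the correctness of the graded equivalence game from
elementary universal algebra. Each hypothesis has one task: depth~1 allows
models to be glued, and preservation of monomorphisms allows a model to be
restricted to the behaviours that the system realizes. Our proof concerns
graded monads on sets. It remains to be seen whether gluing also shortens
the treatment of conformance games~\cite{FSW24} and nominal
games~\cite{SSC26}.

\appendix
\section{Proofs and Details}

\subsection{Proofs for Section~\ref{sec:games}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:interpol}]
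Put $B=M_nY$. For depth-1 terms $u,v$ over~$X$, consider the statements
that $u=v$ holds
\begin{enumerate}
\item[(a)] in $EC_Z$ under the valuation $c_Z\cdot\eta_X$;
\item[(b)] in $EB$ under the valuation~$g$;
\item[(c)] in $(M_nY,M_{n+1}Y)$ under the valuation~$g$.
\end{enumerate}
The value of~$u$ is $\barM c_Z[u]$ in~(a), by~(U3) applied to~$Ec_Z$, and
it is $g^*_1[u]$ in~(c), by~(U2). It therefore suffices to show that the
three statements are equivalent.

(a)$\iff$(b). By~(U4), $g^*_0=m\cdot c_Z$ for an injective homomorphism
$m\colon C_Z\to B$. By hypothesis, $Em\colon EC_Z\to EB$ is injective too.
It carries the valuation $c_Z\cdot\eta_X$ to~$g$, so~(U3) applies.

(b)$\implies$(c). Extend $\id_B$ to a homomorphism
$EB\to(M_nY,M_{n+1}Y)$ and apply~(U3).

(c)$\implies$(b). Glue the term model of height~$n$ and $EB$ along their
common level~$B$:
\[
  A=(M_0Y,\ \dots,\ M_nY,\ \barM B).
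\]
Each operation and each axiom involves at most two adjacent levels, and
these lie within one of the two parts, so~$A$ is a model. Choose depth-$n$
terms $\tau(x)$ representing~$g(x)$. By~(c), the equation $u\tau=v\tau$ is
derivable, so by~(U1) it holds in~$A$ under~$\eta_Y$. There, each
$\tau(x)$ has the value~$g(x)$. Hence $u=v$ holds under~$g$ in the top two
levels of~$A$, which is~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Z\subseteq W$, then $c_W=h\cdot c_Z$ for some homomorphism~$h$
by~(U4), so $\overline W=\barM h\cdot\overline Z$. Consequently, for every
relation~$W$ on~$M_0X$,
\begin{equation}\label{eq:best}
  \text{some $Z\subseteq W$ is admissible at $(s,t)$}
  \quad\iff\quad (s,t)\in\Ker\overline W .
\end{equation}
Let $W_n$ be the winning region of~D in $\CalG_n(\gamma)$. We show
$W_n=\Ker(\gamma^{(n)})^*_0$ by induction. For $n=0$ this holds because
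both $M_0!$ and $(\gamma^{(0)})^*_0$ replace every variable by~$\star$.
With $n+1$ rounds to play, D wins iff she has an admissible move contained
in~$W_n$ (this includes the empty move, after which~S is stuck). Thus
\begin{align*}
  W_{n+1}
  &=\Ker\big(\barM c_{W_n}\cdot\gamma^\#\big)
    &&\text{by~\eqref{eq:best}}\\
  &=\Ker\big((\gamma^{(n)})^*_1\cdot\gamma^\#\big)
    &&\text{by induction and Lemma~\ref{lem:interpol}}\\
  &=\Ker(\gamma^{(n+1)})^*_0
    &&\text{by~\eqref{eq:assoc} with $f=\alpha_X\cdot\gamma$.}\qedhere
\end{align*}
\end{proof}

\subsection{Proofs for Section~\ref{sec:inf}}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Let $W$ be the winning region of~D. At each pair in~$W$ she has an
admissible move contained in~$W$, so $W\subseteq\Ker\overline W$
by~\eqref{eq:best}. By~(U4) there is a homomorphism
$\zeta\colon C_W\to\barM C_W$ with
$\zeta\cdot c_W=\overline W=\barM c_W\cdot\gamma^\#$. So $c_W$ is a
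coalgebra morphism, and it identifies every pair in~$W$.

Conversely, let $h\colon(M_0X,\gamma^\#)\to(B,\delta)$ be a coalgebra
morphism and put $Z=\Ker h$. By~(U4), $h=m\cdot c_Z$ with~$m$ injective.
Then
\[
  \barM m\cdot\overline Z=\barM h\cdot\gamma^\#=\delta\cdot h,
\]
and $\barM m$ is injective, so $Z\subseteq\Ker\overline Z$. Starting from
any pair in~$Z$, player~D therefore wins by playing~$Z$ in every round.
\end{proof}

\subsection{Details for Example~\ref{ex:counter}}

\paragraph{The states are equivalent.}
For each~$n$ there is $w_n\in M_n1$ with
$\gamma^{(n)}(z)=\gamma^{(n)}(y)\circ w_n$: take $w_0=\star$, using
idempotence, and $w_n=b'$ for $n>0$. By the second axiom,
\[
  \gamma^{(n+1)}(x)
  =a\big(\gamma^{(n)}(y),\,\gamma^{(n)}(y)\circ w_n\big)
  =b=\gamma^{(n+1)}(y).
\]
Moreover, $\gamma^{(0)}$ is constant.

\paragraph{Spoiler wins.}
Define an $M_1$-algebra~$A$ with $A_0=[0,1]$ and $A_1=\mathbb R$ as
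follows. On both levels, $\circ$ is the arithmetic mean. Put $b=0$,
$b'=2$, and $a(0,1)=1$, and let~$a$ vanish elsewhere. The first axiom is
clear, and the second holds because $0\circ w\le\frac12$ for all
$w\in A_0$.

If a valuation $X\to A_0$ satisfies all equations in~$Z$, then its
extension $(M_0X,M_1X)\to A$ factors through~$Ec_Z$, by~(U4) and
Definition~\ref{def:barM}. If in addition~$Z$ is admissible at $(s,t)$,
the valuation therefore satisfies $\gamma^\#(s)=\gamma^\#(t)$. We use this
once in each round.

Let $g$ send $x,y,z$ to $0,0,1$. Under~$g$, the terms $\gamma(x)$ and
$\gamma(y)$ have the values $1$ and~$0$. So every admissible first move
contains a pair $(s,t)$ whose components have different values under~$g$,
and~S selects such a pair.

Now take the constant valuation~$0$, which satisfies all depth-0
equations. Under it, $\gamma(x),\gamma(y),\gamma(z)$ have the values
$0,0,1$, which are $g(x),g(y),g(z)$. As~$\circ$ is the mean on both levels,
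the values of $\gamma^\#(s)$ and $\gamma^\#(t)$ are then those of $s$
and~$t$ under~$g$, and these differ. Hence no relation is admissible at
$(s,t)$, and~D loses in the second round.

\end{document}
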